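# A short proof of the Mund–Schroer–Yngvason theorem on string-localized free fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence, uniqueness and classification theorem for scalar string-localized free fields in three and four dimensions. Uniqueness is decided on a single complex boost orbit. Locality follows by treating the intertwiner as one holomorphic map into a weighted Hilbert space. The converse uses the Cauchy–Riemann equations and a direct Jost–Schroer argument that works for every mass.

## 1. Known results and what is new

The theorem is Theorem 3.3 of Mund, Schroer and Yngvason [MSY], which builds on the modular localization of Brunetti, Guido and Longo [BGL]. It has three parts: (i) intertwiners give string-localized fields, (ii) intertwiners exist and are essentially unique, and (iii) every free string-localized field arises in this way.

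The simplest proof I know of is that of [MSY] with one later improvement. Köhler [K] found a bounded exponential intertwiner for infinite spin, which replaces the oscillatory integrals of [MSY]. See Rehren [R, Prop. 2.1], and [ST] for related wave functions. This shortens the existence step. For (i) and (iii), the later papers [R, MO] refer back to [MSY].

In (iii), [MSY] only indicate why the field extends holomorphically in the string direction with the required bounds. A related extension theorem for two-dimensional de Sitter space is in [BJM]. They also cite Steinmann's Jost–Schroer theorem [St], whose setting has a common string direction. Mund [M] later proved an algebraic version for massive particles.

The present proof keeps Köhler's formula and the modular mechanism of [BGL, MSY]. It makes the following replacements.

| Step | Previously | Here |
|---|---|---|
| Uniqueness | Classification of real and complex little-group orbits, Jordan forms, edge of the wedge, analysis of zero sets | A quotient of two functions on one curve |
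| Köhler's bound | Component estimates | The Minkowski square of one vector |
| Wedge localization | Boundary estimates at each momentum, then dominated convergence | One Hilbert-space-valued boundary value |
| Extension in (iii) | Sketched | Weyl's lemma and the mean value property |
| Jost–Schroer step | Cited | Proved for all $m\ge0$ and variable directions |

Sections 3–5 prove (i) and (ii). Sections 6–7 prove (iii). They are longer than the corresponding passage of [MSY] because they include what is sketched or cited there. No lemma of [MSY] is used, and particle types are distinguished only in Section 4.

## 2. The theorem

### Notation

Let $d\in\{3,4\}$. Write $x=(x^0,x_\perp,x^{d-1})$ and $x_\pm=x^0\pm x^{d-1}$, so that $x^2=x_+x_--|x_\perp|^2$ for real $x$. Norms $|\cdot|$ are Euclidean. Let $V_+$ be the open forward cone and $L$ the proper orthochronous Lorentz group. Put
$$\tau=(1,0,0),\quad n=(0,0,1),\quad Kx=(x^{d-1},0,x^0),\quad b(\zeta)=e^{\zeta K},\quad j=b(i\pi).$$
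Thus $b(\zeta)$ multiplies $x_\pm$ by $e^{\pm\zeta}$. Further, put
$$W=\{x_+>0>x_-\},\qquad H=\{e\in\mathbb R^d:e^2=-1\},\qquad O=W\cap H,$$
$$H^c=\{e\in\mathbb C^d:e^2=-1\},\qquad \mathcal T=\{e\in H^c:\operatorname{Im}e\in V_+\},\qquad \Sigma=\mathbb R+i(0,\pi).$$
The invariant measure on $H$ is $\sigma$. For test functions, $gf=f\circ g^{-1}$ and $\hat f(p)=\int f(x)e^{ip\cdot x}dx$.

### Representations

Let $\bar p$ be a point of the mass shell $H_m^+$, $G$ its stabilizer in $L$, and $D$ an irreducible representation of $G$ on $\mathfrak h$. As in [MSY], the cases are:

- **Massive.** Here $\bar p=m\tau$, $G=SO(d-1)$, and $D$ is arbitrary.
- **Massless.** Here $\bar p=\tau+n$, and $(a,R)\in G=E(d-2)$ fixes $x_-$ and sends $x_\perp$ to $Rx_\perp+x_-a$. Either $D$ is trivial, or it is the infinite spin representation $(D(a,R)v)(k)=e^{ia\cdot k}v(R^{-1}k)$. For $d=4$, $k$ ranges over a circle $|k|=\kappa>0$. For $d=3$, $R=1$ and $k$ is one number with $|k|=\kappa>0$.

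Choose $B_p\in L$ measurably with $B_p\bar p=p$. On $\mathcal H_1=L^2(H_m^+,\mu;\mathfrak h)$ the Poincaré group acts irreducibly by
$$(U(a,\Lambda)\psi)(p)=e^{ia\cdot p}D(B_p^{-1}\Lambda B_{\Lambda^{-1}p})\psi(\Lambda^{-1}p).$$
The reflection is represented by the usual antiunitary involution $(J\psi)(p)=D(j)\psi(-jp)$, with $JU(g)J=U(jgj)$. Set $\Delta^{it}=U(b(-2\pi t))$ and $S=J\Delta^{1/2}$. Second quantization is denoted by $\Gamma$.

### Intertwiners

An *intertwiner* is a function $u:\mathcal T\times H_m^+\to\mathfrak h$, holomorphic in $e$, such that
$$D(B_p^{-1}\Lambda B_{\Lambda^{-1}p})\,u(\Lambda^{-1}e,\Lambda^{-1}p)=u(e,p),$$
$$\|u(e,p)\|\le C_\Theta\,M(p)\,|\operatorname{Im}e|^{-N}\qquad(e\in\Theta).\tag{1}$$
Here $\Theta$ ranges over the sets $H^c\cap(\Omega_1+i\mathbb R_{>0}\Omega_2)$ with $\Omega_1\subset\mathbb R^d$ and $\Omega_2\subset V_+$ compact. The function $M$ is square integrable on bounded sets and polynomially bounded at infinity.

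Taking $\Lambda=B_pRB_q^{-1}$ shows that the covariance condition is equivalent to
$$u(e,p)=u_0(B_p^{-1}e),\qquad u_0(Re)=D(R)u_0(e)\quad(R\in G).\tag{2}$$
The conjugate intertwiner is $u_c(e,p)=D(j)u(je,-jp)$.

### Fields

A *string field* is an operator-valued distribution $\varphi(f,h)$, with $f\in\mathcal S(\mathbb R^d)$ and $h\in\mathcal D(H)$, in the Wightman framework. In particular, $\varphi$ and $\varphi^*$ have a common invariant domain, the energy is positive, and the vacuum $\Omega$ is cyclic and spans the translation-invariant vectors. We require:

- **Covariance.** $U(a,\Lambda)\varphi(x,e)U(a,\Lambda)^{-1}=\varphi(\Lambda x+a,\Lambda e)$.
- **Locality.** $\varphi(x_1,e_1)$ commutes with $\varphi(x_2,e_2)$ and its adjoint if $x_1+\mathbb R_{\ge0}e_1'$ is spacelike to $x_2+\mathbb R_{\ge0}e_2$ for all $e_1'$ near $e_1$.

The *Reeh–Schlieder property* says that $\Omega$ is cyclic for the fields smeared in any nonempty open subset of $\mathbb R^d\times H$. The *Bisognano–Wichmann property* says that the modular group and conjugation of the algebra of fields smeared in $W\times O$ represent $b(-2\pi t)$ and $j$. Other wedges follow by covariance. It implies
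$$S\,\varphi(f,h)\Omega=\varphi(f,h)^*\Omega\qquad(f\in\mathcal D(W),\ h\in\mathcal D(O))\tag{3}$$
when these vectors lie in $\mathcal H_1$. Only this consequence is needed in (iii).

**Theorem ([MSY, Theorem 3.3]).** *For each representation above, the following hold.*

**(i)** *If $u\ne0$ is an intertwiner, then*
$$\varphi(x,e)=\int d\mu(p)\,\big\{e^{ip\cdot x}u(e,p)\cdot a^*(p)+e^{-ip\cdot x}\,\overline{u_c(e,p)}\cdot a(p)\big\}\tag{4}$$
*is a string field with the Reeh–Schlieder and Bisognano–Wichmann properties. If $N=0$, it is a function of $e$, and commutativity holds as soon as the two strings themselves are spacelike separated.*

**(ii)** *A nonzero intertwiner exists. If $u$ and $\tilde u\neq0$ are intertwiners, then $u(e,p)=F(e\cdot p)\tilde u(e,p)$ with $F$ meromorphic on the upper half-plane.*

**(iii)** *Let $\varphi$ be a string field with the Bisognano–Wichmann property such that $\varphi$ and $\varphi^*$ create only vectors of $\mathcal H_1$ from $\Omega$. Then $\varphi$ is unitarily equivalent to (4) for some intertwiner $u$. It obeys the PCT relation*
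$$\Gamma(J)\varphi(x,e)\Gamma(J)=\varphi(jx,je)^*,\tag{5}$$
*and hence the corresponding relation for every time-reversing proper Poincaré transformation.*

## 3. Preliminaries

### Standard facts

Besides textbook analysis and Wightman reconstruction [SW], we use three general facts, on which [MSY] also rely.

**(F1) Boundary values** ([H, Thm. 3.1.15], [BM, App. A]). Let $\Phi$ be holomorphic from $\mathcal T$ to a Hilbert space, with $\|\Phi(e)\|\le C_\Theta|\operatorname{Im}e|^{-N}$ on each $\Theta$. There is a distribution $T$ on $H$ such that
$$T(h)=\lim_{\theta\downarrow0}\int h(e)\,\Phi(\gamma(e,\theta))\,d\sigma(e)$$
for every smooth $H^c$-valued $\gamma$ with $\gamma(e,0)=e$ and $\partial_\theta\gamma(e,0)\in iV_+$ near $\operatorname{supp}h$. If $T$ vanishes on a nonempty open set, then $\Phi=0$.

This is what gives meaning to (4). The limit exists in norm and is independent of $\gamma$ for the usual reason. In a chart, $\Phi$ is an $(N+1)$-fold derivative of a holomorphic function continuous up to the real points, and one integrates by parts.

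**(F2) Spectral calculus.** A vector $\psi$ lies in $\operatorname{dom}\Delta^{1/2}$ if and only if $t\mapsto U(b(t))\psi$ extends continuously to $\overline\Sigma$ and holomorphically to $\Sigma$. The extension equals $\Delta^{1/2}\psi$ at $i\pi$ and is bounded by $\|\psi\|+\|S\psi\|$. A dense boost-invariant subspace of $\operatorname{dom}S$ is a core for $S$.

**(F3) Second quantization** ([EO, LRT]). The operators $\exp i(a^*(\psi)+a(\psi))$, with $\psi$ in a dense real subspace of $\ker(S-1)$, generate a von Neumann algebra for which $\Omega$ is cyclic and separating. Its modular data are $\Gamma(\Delta)$ and $\Gamma(J)$.

### One curve

We have $\operatorname{Im}b(t+i\theta)x=\sin\theta\,Kb(t)x$ and $KW\subset V_+$. Hence $b(\Sigma)O\subset\mathcal T$. In particular, $\mathcal T$ contains the curve
$$c(\zeta)=b(\zeta)n=(\sinh\zeta,0,\cosh\zeta),\qquad\zeta\in\Sigma.$$
For $e\in\mathcal T$, the equation $e^2=-1$ says that $\operatorname{Re}e\perp\operatorname{Im}e$ and $(\operatorname{Im}e)^2-(\operatorname{Re}e)^2=1$. Therefore
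$$e=\cos\theta\,\Lambda n+i\sin\theta\,\Lambda\tau=\Lambda c(i\theta)\quad\text{for some }\Lambda\in L,\ 0<\theta\le\pi/2.\tag{6}$$
In particular, $\mathcal T$ is connected.

### Separating strings

Call $(x_1,e_1)$ and $(x_2,e_2)$ *strictly separated* if the triangle $\operatorname{conv}\{x_1-x_2,\,e_1,\,-e_2\}$ consists of spacelike vectors. This condition is open and is unaffected by positive rescaling of the $e_i$. Part (a) below is a standard separation argument, cf. [TW].

**Lemma 1.**

(a) *A compact convex set of spacelike vectors lies in some $\Lambda W$. Hence a Poincaré transformation moves any strictly separated pair into $W\times O$ and $(-W)\times(-O)$.*

(b) *Let $\mathcal N$ be convex, with $x+se_1-te_2$ spacelike for all $x\in\mathcal N$ and $s,t\ge0$. Then $\operatorname{conv}\{x,\,e_1+\varepsilon\bar x,\,-e_2\}$ is spacelike for all $x,\bar x\in\mathcal N$ and $\varepsilon>0$.*

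(c) *The hypothesis of the locality axiom is equivalent to strict separation.*

*Proof.* (a) Separate the set strictly from $\overline{V_+}$ and from $-\overline{V_+}$. This gives $q,q'\in\overline{V_+}$ with $q\cdot x<0<q'\cdot x$ on the set. They are linearly independent. After a Lorentz transformation and rescaling, $q=(1,0,v)$ and $q'=(1,0,v')$ with $-1\le v'<v\le1$. Then $v'x^{d-1}<x^0<vx^{d-1}$, so $x\in W$. For the second claim, put the origin at $(x_1+x_2)/2$.

(b) Every point of the triangle other than $-e_2$ is a positive multiple of some $x'+se_1-te_2$ with $x'\in\mathcal N$.

(c) Strict separation implies the hypothesis because it is open. Conversely, put $x=x_1-x_2$ and apply (b) with $\mathcal N=\{x\}$ and with $e_1-\varepsilon x$ in place of $e_1$. ∎

## 4. Proof of (ii)

### Existence

For trivial $D$, take $u_0=1$.

For $m>0$ and spin $s$, let $\mathbf e$ be the spatial part of $e$. If $d=4$, realize $\mathfrak h$ as the symmetric traceless $s$-tensors and let $u_0(e)$ be the traceless part of $\mathbf e^{\otimes s}$. If $d=3$, take $u_0(e)=(e^1\pm ie^2)^{|s|}$, with the sign of $s$. These polynomials satisfy (2). Since $\|B_p^{-1}\|\le2p^0/m$, they satisfy (1) with $N=0$.

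For infinite spin, take Köhler's function
$$u_0(e)(k)=\exp\Big(i\,\frac{k\cdot e_\perp-\kappa}{e_-}\Big).$$
It is holomorphic because $\operatorname{Im}e_->0$. It satisfies (2) because $(a,R)$ fixes $e_-$ and sends $e_\perp/e_-$ to $R(e_\perp/e_-)+a$.

To bound it, write $e=\cos\theta\,x+i\sin\theta\,y$ as in (6) and put $v=x_-y-y_-x$. Since $v_-=0$,
$$|v_\perp|^2=-v^2=y_-^2-x_-^2\le y_-^2 .$$
Hence
$$\operatorname{Im}\big[(k\cdot e_\perp-\kappa)\overline{e_-}\big]=\sin\theta\,(\cos\theta\;k\cdot v_\perp+\kappa y_-)\ge0 .$$
So $|u_0(e)(k)|\le1$, and (1) holds with $M=1$ and $N=0$.

### Uniqueness

*A holomorphic solution of (2) that vanishes on the curve $c$ vanishes identically.* Indeed, $c(t+i\pi/2)=i(\cosh t,0,\sinh t)$, and $G$ can move any $y\in V_+$ into the plane $y_\perp=0$. So the solution vanishes on $\{iy:y\in V_+,\ y^2=1\}$. This is the fixed set of the antiholomorphic involution $e\mapsto-\bar e$ of $\mathcal T$, and the identity theorem applies.

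Both $u_0(c(\zeta))$ and $\tilde u_0(c(\zeta))$ lie on one fixed line in $\mathfrak h$. This is trivial if $\dim\mathfrak h=1$. Otherwise $d=4$, and both vectors are invariant under rotations about $n$. So they are multiples of the weight-zero vector in the massive case, and of the constant function of $k$ for infinite spin.

Since $\tilde u_0\circ c\not\equiv0$, we obtain $u_0\circ c=r\cdot(\tilde u_0\circ c)$ with $r$ meromorphic on $\Sigma$. Moreover, $r(\zeta)=F(c(\zeta)\cdot\bar p)$ with $F$ meromorphic on the upper half-plane:

- If $m=0$, then $c(\zeta)\cdot\bar p=-e^{-\zeta}$ maps $\Sigma$ biholomorphically onto the half-plane.
- If $m>0$, then $c(\zeta)\cdot\bar p=m\sinh\zeta$ is a branched double cover of it, with fibres $\{\zeta,i\pi-\zeta\}$. A half-turn in $G$ sends $c(\zeta)$ to $c(i\pi-\zeta)$. So $r(i\pi-\zeta)=r(\zeta)$, and $r$ descends.

Write $F=F_1/F_2$ with $F_1,F_2$ holomorphic. Then $F_2(e\cdot\bar p)u_0(e)-F_1(e\cdot\bar p)\tilde u_0(e)$ solves (2) and vanishes on $c$, so it vanishes everywhere. Replacing $e$ by $B_p^{-1}e$ proves (ii). ∎

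## 5. Proof of (i)

Let $E=E_\nu$ be the Hilbert space of wave functions $\psi$ with $(1+p^0)^{-\nu}\psi\in\mathcal H_1$. The group $L$ acts on it strongly continuously, with $\|U(\Lambda)\|\le C\|\Lambda\|^\nu$.

For large $\nu$, the bound (1) and Cauchy's formula make $\Phi(e)=u(e,\cdot)$ a holomorphic map $\mathcal T\to E$. It satisfies $U(\Lambda)\Phi(e)=\Phi(\Lambda e)$. Let $T$ be its boundary value (F1), so that $U(\Lambda)T(h)=T(\Lambda h)$. (Boundary values are used similarly to generate standard subspaces in [NOO].) With $\psi(f,h)=\hat f\,T(h)\in\mathcal H_1$, formula (4) reads
$$\varphi(f,h)=a^*\big(\psi(f,h)\big)+a\big(J\psi(jf,jh)\big).\tag{7}$$
Covariance and the PCT relation (5) follow at once from $JU(g)J=U(jgj)$ and $J^2=1$.

**Lemma 2.** *The vectors $\psi(f,h)$, with $f$ and $h$ supported in given nonempty open sets, span a dense subspace of $\mathcal H_1$.*

*Proof.* Let $\phi$ be orthogonal to them. The distribution $f\mapsto\langle\phi,\hat fT(h)\rangle$ has positive energy and vanishes on an open set, so it vanishes. By (F1), $\phi\perp\hat f\,\Phi(e)$ for all $f$ and all $e\in\mathcal T$. These vectors span a nonzero invariant subspace. By irreducibility, $\phi=0$. ∎

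The Reeh–Schlieder property follows by induction on the particle number, since $\varphi_1\cdots\varphi_l\Omega$ equals $a^*(\psi_1)\cdots a^*(\psi_l)\Omega$ plus terms with fewer particles.

**Wedge localization.** Let $f\in\mathcal D(W)$ and $h\in\mathcal D(O)$. For $\zeta\in\Sigma$ consider
$$\hat f(b(-\zeta)p)\int h(e)\,\Phi(b(\zeta)e)\,d\sigma(e).\tag{8}$$
We have $|e^{ip\cdot b(\zeta)x}|\le1$ for $x\in W$ and $\zeta\in\overline\Sigma$. Integration by parts shows that the first factor decreases rapidly in $p$, locally uniformly on $\overline\Sigma$. It is therefore a family of bounded operators $E\to\mathcal H_1$, continuous on $\overline\Sigma$ and holomorphic on $\Sigma$.

The second factor at $t+i\theta$ is $U(b(t))$ applied to its value at $i\theta$. By (F1), that value tends to $T(h)$ as $\theta\to0$ and to $T(jh)$ as $\theta\to\pi$.

So (8) continues $U(b(t))\psi(f,h)$ and equals $\psi(jf,jh)$ at $i\pi$. By (F2) and (7), equation (3) holds.

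**Bisognano–Wichmann property.** The span of these $\psi(f,h)$ is dense and boost invariant, hence a core for $S$. The corresponding vectors $\psi+S\psi$ are thus dense in $\ker(S-1)$. Since $\varphi+\varphi^*=a^*(\psi+S\psi)+a(\psi+S\psi)$, (F3) applies.

**Locality.** By Lemma 1(a,c) and a partition of unity, it suffices to take $A$ smeared in $W\times O$ and $A'$ smeared in $(-W)\times(-O)$, each a field or an adjoint field. A half-turn taking $W$ to $-W$ reverses the boosts and commutes with $j$. So it conjugates $S$ into $J\Delta^{-1/2}=S^*$. By (3),
$$[A,A']=\langle SA\Omega,A'\Omega\rangle-\langle S^*A'\Omega,A\Omega\rangle=0 .$$

**The case $N=0$.** Now $\Phi(c(i\theta))$ is bounded in $E$ as $\theta\downarrow0$, so it has a weak limit point $\eta$. Choose locally smooth $\Lambda_e\in L$ with $\Lambda_en=e$, and use $\gamma(e,\theta)=\Lambda_ec(i\theta)$ in (F1). This shows that $T$ is the continuous function $T(e)=U(\Lambda_e)\eta$. So $\varphi(f,e)$ is defined, and commutators are continuous in the directions.

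Suppose the strings with directions $e_1,e_2$ are spacelike separated for all $x_1-x_2$ in a ball with centre $\bar x$. By Lemma 1(b), the commutator vanishes on that ball when $e_1$ is replaced by the normalization of $e_1+\varepsilon\bar x$. Let $\varepsilon\to0$.

Thus the commutator vanishes on the interior of the set where the strings are separated. A test function supported in a set is a limit of test functions supported in its interior, so this proves (i). ∎

## 6. Proof of (iii): the intertwiner

Put $\psi(f,h)=\varphi(f,h)\Omega$. Translation covariance gives $\hat g\,\psi(f,h)=\psi(g*f,h)=\hat f\,\psi(g,h)$. Take $g$ Gaussian and set $T(h)=\psi(g,h)/\hat g$. Then
$$\psi(f,h)=\hat f\,T(h),\qquad U(\Lambda)T(h)=T(\Lambda h).$$
We show that $T$ is the boundary value of an intertwiner.

### Step 1. Continuation along boosts

Fix $f\in\mathcal D(W)$ with $\int f=1$, and put $f_r(x)=r^df(rx)$ for $r\ge1$. Let $h\in\mathcal D(O)$. By (3) and (F2), the function
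$$U(b(t))\psi(f_r,h)=\hat f(b(-t)p/r)\,T(b(t)h)$$
continues to $\overline\Sigma$, with norm at most
$$\|\varphi(f_r,h)\Omega\|+\|\varphi(f_r,h)^*\Omega\|\le Cr^\ell\|h\|_{C^\ell}.$$
The constant $C$ depends on a compact set containing $\operatorname{supp}h$. By covariance and a partition of unity, $\ell$ does not.

Let $Q=[-1,1]+i[0,\pi]$. There is $\varepsilon>0$ such that $|\hat f(b(-\zeta)p/r)|\ge\frac12$ for $\zeta\in Q$ and $p^0\le\varepsilon r$. Divide by this factor there, and sum over dyadic energy shells. It follows that $T(b(t)h)$ has a continuation $T_\zeta(h)$ with values in $E=E_{\ell+1}$. It is continuous on $Q$, holomorphic inside, and
$$\|T_\zeta(h)\|_E\le C\|h\|_{C^\ell}.\tag{9}$$

### Step 2. The continuations form one holomorphic function

On $\mathcal X=L\times(0,\pi)\times O$, consider the map and the $E$-valued distribution
$$\Pi(g,\theta,e)=g\,b(i\theta)e\in\mathcal T,\qquad \Psi(g,\theta,e)=U(g)T_{i\theta}(e).$$

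*The map $\Pi$ is a product projection with connected fibre.* A point $z\in\mathcal T$ has the form $b(i\theta)e$ exactly when $z_\perp$ is real. Indeed, in that case $z_+z_-$ is real and $\operatorname{Im}z_\pm>0$, so the unique solution is $\theta=\arg z_+$, $e_\pm=\pm|z_\pm|$, $e_\perp=z_\perp$.

For any $z\in\mathcal T$, let $\beta(z)$ be the pure boost taking $\tau$ to the direction of $\operatorname{Im}z$. Then $(g^{-1}z)_\perp$ is real exactly when $g=\beta(z)R\,b(t)$, with unique $R\in SO(d-1)$ and $t\in\mathbb R$. Thus $\mathcal X\cong\mathcal T\times SO(d-1)\times\mathbb R$, and $\Pi$ is the first projection.

*Every complex vector field that annihilates the components of $\Pi$ annihilates $\Psi$.* For $Y$ in the Lie algebra of $L$, let $Y_g$ be the left-invariant field on $L$ and $Y_e$ the field $e\mapsto Ye$ on $O$. Extend both complex-linearly in $Y$. The fields
$$Y_g-\big(b(-\zeta)Yb(\zeta)\big)_e,\qquad \partial_\zeta-K_e\tag{10}$$
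annihilate $g\,b(\zeta)e$. For real $\zeta$ they therefore annihilate $U(g)T_\zeta(e)=T(g\,b(\zeta)e)$. By analytic continuation they annihilate $U(g)T_\zeta(e)$ for complex $\zeta$ too.

At $\zeta=i\theta$, where $\partial_\zeta=-i\partial_\theta$, the fields (10) span a complement to the complexified tangent space of $O$. On that tangent space the complex-linear extension of $d\Pi$, with values in $\mathbb C^d$, is injective, because $g\,b(i\theta)$ is an invertible matrix. So the fields (10) span the kernel of $d\Pi$, which proves the claim.

In particular, $\Psi$ is annihilated by the fields tangent to the fibres and by the Cauchy–Riemann operators of $\mathcal T$. By Weyl's lemma, $\Psi=\Phi\circ\Pi$ for a holomorphic map $\Phi:\mathcal T\to E$. That is,
$$U(g)T_{i\theta}(h)=\int h(e)\,\Phi(g\,b(i\theta)e)\,d\sigma(e).\tag{11}$$
This also gives $U(g)\Phi(z)=\Phi(gz)$.

### Step 3. Growth

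For real $v\perp n$, put $K_vx=(x\cdot v)n-(x\cdot n)v$. If $g\in L$ fixes $n$ and $v=\theta g\tau$, then
$$\exp(iK_v)=g\,b(i\theta)g^{-1},\qquad \exp(iK_v)n=\cos\theta\,n+i\sin\theta\,g\tau.\tag{12}$$
So the differential of $(v,e)\mapsto\exp(iK_v)e\in H^c$ at $(\theta\tau,n)$ is
$$(\delta v,\delta e)\mapsto(\delta e^0+i\,\delta v^0)\,b(i\theta)\tau+\delta e_\perp+i\,\tfrac{\sin\theta}{\theta}\,\delta v_\perp .$$
It is invertible on the whole compact interval $0\le\theta\le\pi/2$.

Write the mean value formula for $\Phi$ at $c(i\theta)$, using a smooth radial bump of radius $\varepsilon\theta$ in a holomorphic chart, with $\varepsilon$ small and fixed. In the coordinates $(v,e)$ it becomes
$$\Phi(c(i\theta))=\iint\chi_\theta(v,e)\,\Phi(\exp(iK_v)e)\,d\sigma(e)\,dv .$$
Here $\chi_\theta$ is supported within $C\varepsilon\theta$ of $(\theta\tau,n)$, and $\|\chi_\theta\|_{C^\ell}\le C\theta^{-\ell-2d}$.

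On this support, $v=\theta'g\tau$ with $0<\theta'<\pi$ and $g$ near the identity and fixing $n$. By (11) and (12), the inner integral is $U(g)T_{i\theta'}(g^{-1}\chi_\theta(v,\cdot))$. Hence (9) gives $\|\Phi(c(i\theta))\|\le C\theta^{-\ell-2d}$.

In (6) we have $\|\Lambda\|\le2|e|/\sin\theta$, $|e|\geq1$ and $\sin^2\theta=(\operatorname{Im}e)^2$. By covariance, there is therefore an integer $\alpha$ with
$$\|\Phi(e)\|_E\le C\rho(e)^{-\alpha}\quad\text{on }\mathcal T,\qquad \rho(e):=\sqrt{(\operatorname{Im}e)^2}\,/\,|e|.\tag{13}$$
So (F1) applies. Letting $\theta\to0$ in (11) shows that the boundary value of $\Phi$ is $T$.

### Step 4. Evaluation at a momentum

We use the usual Frobenius reciprocity argument. Lift $\psi\in E$ to the locally square integrable function $\psi^\sharp(\Lambda)=D(\Lambda^{-1}B_{\Lambda\bar p})\psi(\Lambda\bar p)$ on $L$. Then $U$ becomes left translation, and $\psi^\sharp(\Lambda R)=D(R)^{-1}\psi^\sharp(\Lambda)$ for $R\in G$.

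By covariance, $\Phi(e)$ is a smooth vector, and all its Lie derivatives are holomorphic in $e$. By Sobolev embedding, $\Phi(e)^\sharp$ is smooth and $u_0(e):=\Phi(e)^\sharp(1)$ is holomorphic. Covariance gives $\Phi(e)^\sharp(\Lambda)=u_0(\Lambda^{-1}e)$. Taking $\Lambda\in G$ and $\Lambda=B_p$ yields (2), with $\Phi(e)=u(e,\cdot)$.

It remains to find $M$. With $\lambda$ the Euclidean surface measure of $H^c$, put
$$M(p)^2=\int_{\mathcal T}\|u(e,p)\|^2\rho(e)^{2\alpha+2d}\,d\lambda(e).$$

- We have $\rho\le1/|e|$, and $|e|^{-2d}$ is integrable on the quadric $H^c$. So (13) gives $(1+p^0)^{-\ell-1}M\in L^2(\mu)$.
- Since $\|u(\Lambda e,\Lambda p)\|=\|u(e,p)\|$, a change of variables gives $M(\Lambda p)\le\|\Lambda\|^{\alpha+2d}M(p)$. So $M$ is finite everywhere and polynomially bounded for $p^0\ge1$.
- For $e\in\Theta$, the ball in $H^c$ of radius $\varepsilon_\Theta|\operatorname{Im}e|$ about $e$ lies in $\mathcal T$, and $\rho\ge\varepsilon_\Theta|\operatorname{Im}e|$ on it, if $\varepsilon_\Theta$ is small. The mean value inequality gives (1) with $N=\alpha+2d$.

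Thus $u$ is an intertwiner, and $\varphi(f,h)\Omega$ is the vector created by the field (4). Both fields satisfy (3), so their adjoints also create the same vectors when smeared in $W\times O$. By covariance and a partition of unity, this holds for all $f,h$.

## 7. Proof of (iii): the field is the Fock field

We follow the pattern of the Jost–Schroer theorem [SW, P, St], using only Lemma 2 for density. Lemma 2 applies because $u\neq0$. Indeed, $u=0$ would give $\varphi=0$, since $\Omega$ separates the wedge algebras.

Let $\mathcal L$ be the span of the smeared fields and their adjoints. Write $\langle\cdot\rangle$ for the vacuum expectation, and put
$$X_{A,A'}=[A,A']-\langle[A,A']\rangle\qquad(A,A'\in\mathcal L).$$
We show that $X_{A,A'}=0$. By partitions of unity and continuity, we may take $A,A'$ smeared in small neighbourhoods of points $(x_1,e_1)$ and $(x_2,e_2)$.

For $e,e'\in H$, the segment $[e,-e']$ is spacelike exactly when $e\cdot e'>-1$. Choose $e_3\in H$ with $e_3\cdot e_1=0$ and $e_3\cdot e_2\ge0$. For large $r$, $(re_3,e_3)$ is strictly separated from both $(x_i,e_i)$. Call the fields $Z$ smeared near $(re_3,e_3)$ *spectators*. They commute with $A$ and $A'$, and the vectors $Z\Omega$ span a dense subspace of $\mathcal H_1$.

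**Lemma 3.** *Let $X$ be a polynomial in $A,A'$ with $X\Omega=0$. If $XA_1\cdots A_l\Omega$ is symmetric in $A_1,\dots,A_l\in\mathcal L$, then it vanishes identically. In particular, $X\mathcal L\Omega=0$.*

*Proof.* For $\Xi$ in the domain, the form $\langle\Xi,XA_1\cdots A_l\Omega\rangle$ vanishes when all $A_i$ are spectators. With the other entries fixed, it is a bounded linear functional of $A_l\Omega$. By symmetry the same holds in each entry. So the spectators can be replaced by arbitrary fields, one at a time. ∎

### Step 1. $X_{A,A'}\Omega=0$ if $e_1\cdot e_2>-1$

By Lemma 1(a), we may assume that the directions of $A$ lie in $O$ and those of $A'$ in $-O$. Write $A(x)$ for the translate of $A$. For a vector $\Xi$, put
$$w(x,y)=\langle\Xi,[A(x+y),A'(y)]\Omega\rangle=\int e^{ip\cdot x+iq\cdot y}\,\tilde w(p,q)\,dp\,dq,$$
where $\tilde w$ is a tempered distribution. By locality, $w$ vanishes for all $x$ in a fixed translate of $W$.

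The Klein–Gordon equation for $\varphi$ and $\varphi^*$ holds on $\Omega$, hence on $\mathcal L\Omega$ by Lemma 3. So on $\operatorname{supp}\tilde w$ we have $q\in\overline{V_+}$ and $p^2=(q-p)^2=m^2$. Consequently
$$(p-q/2)\cdot q=0,\qquad (p-q/2)^2=m^2-q^2/4 .$$
Also $Kq\cdot q=0$. For $q\neq0$ the metric is negative semidefinite on $q^\perp$, so the Cauchy–Schwarz inequality gives
$$(p\cdot Kq)^2\le(m^2-q^2/4)\,(Kq)^2\quad\text{on }\operatorname{supp}\tilde w.\tag{14}$$

Take $g\in\mathcal D(\mathbb R^d)$ and $\chi\in\mathcal D(\{q^0>|q^{d-1}|\})$, and define
$$I(t)=\int\tilde w(p,q)\,\chi(q)\,\hat g(p)\,e^{it\,p\cdot Kq}\,dp\,dq .$$
By (14), we may insert a smooth compactly supported cutoff in $p\cdot Kq$. Hence $I$ is entire.

On the other hand, $I(t)$ is the partial Fourier transform of $w$ in $y$, tested against $\chi(q)g(x-tKq)$. For $q\in\operatorname{supp}\chi$, the vector $Kq$ lies in a compact subset of $W$. So $I(t)=0$ for large $t$, and therefore $I(0)=0$.

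Thus $\chi(P)[A,A']\Omega=0$, where $P$ is the energy-momentum. The vector $X_{A,A'}\Omega$ is orthogonal to $\Omega$, so its spectral measure is carried by the two open null rays $\mathbb R_{>0}(\tau\pm n)$. Arbitrarily small rotations move these rays off themselves, and so make the vector orthogonal to its image. By continuity, it is zero.

### Step 2. $X_{A,A'}\Omega=0$ for all directions

Let $Z=\varphi(f,h)^*$, with $h$ supported near $e_3$ and $\hat f\in\mathcal D(\{p^0>0\})$. Then $Z\Omega=0$ by positivity of the energy. The vectors $Z^*\Omega$ still span a dense subspace of $\mathcal H_1$, by Lemma 2 and a cutoff in $p$.

Let $A_i\in\{A,A',A^*,A'^*\}$. By Step 1 and Lemma 3, $X_{Z,A_i}$ and its adjoint vanish on $\Omega$ and on $\mathcal L\Omega$. Commuting $Z$ to the right gives, for $l=3$,
$$\langle ZA_1\cdots A_l\rangle=\sum_{i=1}^l\langle ZA_i\rangle\,\langle A_1\cdots A_{i-1}A_{i+1}\cdots A_l\rangle.\tag{15}$$
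Both sides are bounded functionals of $Z^*\Omega$, so (15) extends to all $Z\in\mathcal L$. The four-point functions of $A,A'$ and their adjoints are thus those of the Fock field. In particular, $\|X_{A,A'}\Omega\|^2=0$.

### Step 3. Conclusion

Suppose all $X_{A,A'}$ vanish on products of fewer than $l$ fields applied to $\Omega$. Interchanging two neighbouring factors in $A_1\cdots A_l\Omega$ then changes it by a multiple of a product of $l-2$ fields applied to $\Omega$. So $X_{A,A'}A_1\cdots A_l\Omega$ is symmetric, and it vanishes by Lemma 3. By induction, all commutators are scalars.

The derivation of (15) now works for every $l$ and all $A_i\in\mathcal L$. Together with $\langle A_i\rangle=0$, it determines all Wightman functions from the two-point functions. By Section 6, these are the two-point functions of (4). The reconstruction theorem gives the unitary equivalence, and (5) was verified in Section 5. ∎
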